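\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Heis}{\mathbb H}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cstu}{\mathrm C^*_u}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\nor}{\mathrm{nor}}
\newcommand{\sing}{\mathrm{sing}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{claim}[equation]{Claim}
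\newtheorem{question}[equation]{Question}

\begin{document}

\title{Dynamical semigroups on uniform Roe algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary uniformly locally finite metric space $X$, we classify all strongly continuous semigroups of completely positive contractions on the uniform Roe algebra $\cstu(X)$. Each of them is cocycle equivalent to a semigroup of Schur multipliers. The equivalence classes correspond to the coarse maps from $X$ into the infinite dimensional Heisenberg group, modulo closeness and congruence. Nothing is assumed about normality, about the domain of the generator, or about property A. Flows correspond to the maps with values in the center of the group.

As applications, we characterize coarse embeddability into Hilbert space by a property of $\cstu(X)$ as an abstract $\mathrm C^*$-algebra, and we recover the Hilbert compression exponent of a group from decoherence times. We also show that $X$ has property A if and only if $\cstu(X)$ is the set of continuity points of a single semigroup of normal completely positive contractions on $\cB(\ell_2(X))$.
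\end{abstract}

\maketitle

\section{Introduction}\setcounter{subsection}{1}

Let $(X,d)$ be a metric space which is \emph{uniformly locally finite} (\emph{u.l.f.}), meaning that the balls of any fixed radius have uniformly bounded cardinality. The \emph{uniform Roe algebra} $\cstu(X)$ is the norm closure of the bounded operators on $\ell_2(X)$ of finite propagation, that is, of those whose matrix entries $a_{xy}=\langle a\delta_y,\delta_x\rangle$ vanish once $d(x,y)$ is large. This algebra originated in index theory (\cite{Roe}), it determines $X$ up to bijective coarse equivalence (\cite{Vignati}), and it serves as the algebra of observables of a particle in a disordered material (\cite{EwertMeyer}). The last role makes it natural to ask which time evolutions it carries.

The simplest ones come from functions. A map between metric spaces is \emph{coarse} if it sends each family of pairs at bounded distance to a family of pairs at bounded distance, and two maps are \emph{close} if their uniform distance is finite. For $h\colon X\to\R$, the automorphisms $\sigma_{h,t}=\Ad(e^{ith})$ form a \emph{flow} on $\cstu(X)$, i.e., a strongly continuous one-parameter group, exactly when $h$ is coarse (\cite[Proposition 2.1]{BragaExel}). These are the \emph{diagonal flows}. A flow $\sigma$ is a \emph{cocycle perturbation} of a flow $\rho$ if $\sigma_t=\Ad(c_t)\circ\rho_t$ for a norm continuous path of unitaries $c_t\in\cstu(X)$ with $c_{t+s}=c_t\rho_t(c_s)$. Braga, Buss and Exel proved the following. In it, a \emph{partial translation} is a partial bijection $g$ of $X$ with $\sup_xd(x,g(x))<\infty$, and $v_g$ is the partial isometry $\delta_x\mapsto\delta_{g(x)}$.

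\begin{theorem}[{\cite[Theorems 1.4.3 and 1.4.4]{BBE}}]\label{ThmBBE}
Let $X$ be a u.l.f.\ metric space with property A and let $\sigma$ be a flow on $\cstu(X)$ such that $t\mapsto\sigma_t(v_g)$ is differentiable for every partial translation $g$. Then $\sigma$ is a cocycle perturbation of a diagonal flow $\sigma_h$, and $h$ is unique up to closeness.
\end{theorem}

Flows describe closed systems. A particle coupled to an environment evolves irreversibly, and in the Markovian regime its evolution is a semigroup of completely positive maps. In this paper we classify all such semigroups, over all u.l.f.\ metric spaces. The real line in Theorem \ref{ThmBBE} turns out to be the center of a Heisenberg group. The remaining directions of that group form a Hilbert space, and through them the dynamics detect coarse embeddability and property A.

\subsection{Dynamical semigroups and the Heisenberg group}

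We abbreviate ``completely positive'' to \emph{c.p.}

\begin{definition}
A \emph{dynamical semigroup} on a $\mathrm C^*$-algebra $A$ is a family $T=(T_t)_{t\geq0}$ of c.p.\ contractions $A\to A$ such that $T_0=\id$, $T_{s+t}=T_sT_t$, and $t\mapsto T_t(a)$ is norm continuous for each $a\in A$.
\end{definition}

Semigroups with bounded generators were described by Lindblad and by Christensen and Evans (\cite{Lindblad,ChristensenEvans}). They will all lie in the trivial class of our classification.

The \emph{Heisenberg group} is $\Heis=\ell_2\times\R$, where $\ell_2=\ell_2(\N,\C)$, with the product
\[
(\xi,s)(\eta,r)=(\xi+\eta,\ s+r+\im\langle\eta,\xi\rangle).
\]
We give it the Cygan metric $d_\Heis=|q|^{1/2}$ (\cite{Cygan}), where
\[
q\big((\xi,s),(\eta,r)\big)=\tfrac12\|\xi\|^2+\tfrac12\|\eta\|^2-\langle\eta,\xi\rangle-i(s-r).
\]
Given a map $F=(f,h)\colon X\to\Heis$, put $\psi_F(x,y)=q(F(x),F(y))$ and define Schur multipliers by
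\begin{equation}\label{EqSF}
S_{F,t}(a)_{xy}=e^{-t\psi_F(x,y)}a_{xy}.
\end{equation}
These form a dynamical semigroup $S_F$ on $\cstu(X)$ precisely when $F$ is coarse (Proposition \ref{PropDiagonal}), and we then call $S_F$ a \emph{diagonal semigroup}. If $f=0$, it is the diagonal flow $\sigma_h$. In general, it damps the entry $a_{xy}$ at the rate $\re\psi_F(x,y)=\frac12\|f_x-f_y\|^2$.

\begin{question}\label{QuestionMain}
Let $X$ be a u.l.f.\ metric space.
\begin{enumerate}[label=\textnormal{(\Roman*)}]
\item Is every dynamical semigroup on $\cstu(X)$ a perturbation of a diagonal one?
\item When are two diagonal semigroups perturbations of each other?
\end{enumerate}
\end{question}

\subsection{Cocycle equivalence of semigroups}

To make Question \ref{QuestionMain} precise, we use Connes' description of cocycles by $2\times2$ matrices (\cite{Connes}), in the form that Powers gave it for c.p.\ semigroups (\cite{Powers}).

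\begin{definition}\label{DefCorner}
Let $T$ and $T'$ be dynamical semigroups on $\cstu(X)$. A \emph{corner} from $T$ to $T'$ is a semigroup $(C_t)_{t\geq0}$ of normal linear contractions on $\cB(\ell_2(X))$ such that each
\[
R_t\begin{pmatrix}a&b\\c&d\end{pmatrix}=\begin{pmatrix}T_t(a)&C_t(b)\\C_t(c^*)^*&T'_t(d)\end{pmatrix}
\]
is a c.p.\ map $\mathrm M_2(\cstu(X))\to\mathrm M_2(\cB(\ell_2(X)))$. We say that $T$ and $T'$ are \emph{cocycle equivalent}, and write $T\sim T'$, if there is a corner with $\lim_{t\to0}\|C_t(1)-1\|=0$.\footnote{The corner acts on $\cB(\ell_2(X))$, which is the multiplier algebra of the minimal ideal of $\cstu(X)$. We neither require nor claim that it leaves $\cstu(X)$ invariant.}
\end{definition}

This is an equivalence relation (Corollary \ref{CorEquivRel}), and on flows it coincides with cocycle perturbation (Proposition \ref{PropFlows}).

Maps $F,G\colon X\to\Heis$ are \emph{congruent} if $\psi_F=\psi_G$. This happens, for instance, if $G$ is obtained from $F$ by a left translation and a linear isometry of $\ell_2$. They are \emph{close up to congruence} if they are congruent, respectively, to two maps which are close. Our main result answers both parts of Question \ref{QuestionMain}.

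\begin{theorem}\label{ThmMain}
Let $X$ be a u.l.f.\ metric space.
\begin{enumerate}
\item\label{Main1} For every dynamical semigroup $T$ on $\cstu(X)$ there is a coarse map $F\colon X\to\Heis$ with $T\sim S_F$. For any such $F$,
\[
\lim_{t\to0}\|T_t-S_{F,t}\|_{\cb}=0.
\]
\item\label{Main2} For coarse maps $F,G\colon X\to\Heis$, we have $S_F\sim S_G$ if and only if $F$ and $G$ are close up to congruence.
\end{enumerate}
Thus the cocycle equivalence classes of dynamical semigroups on $\cstu(X)$ are in bijection with the coarse maps $X\to\Heis$ modulo closeness up to congruence.
\end{theorem}

We call a map $F$ as in \eqref{Main1} a \emph{symbol} of $T$. The symbol detects reversibility. In particular, both hypotheses of Theorem \ref{ThmBBE} can be dropped.

\begin{corollary}\label{CorReversible}
Let $X$ be a u.l.f.\ metric space and let $T$ be a dynamical semigroup on $\cstu(X)$ with symbol $(f,h)$. The following are equivalent.
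\begin{enumerate}
\item Each $T_t$ is invertible as a linear map.
\item The map $f$ is bounded.
\item The map $h$ is coarse and $T\sim\sigma_h$.
\end{enumerate}
If each $T_t$ is a $^*$-homomorphism, then these conditions hold, and $T$ extends to a flow which is a cocycle perturbation of $\sigma_h$.
\end{corollary}

Together with Vignati's rigidity theorems, Theorem \ref{ThmMain} also gives the classification up to cocycle conjugacy (Corollary \ref{CorConjugacy}).

In \cite{BBE}, the function $h$ is the diagonal of a Hamiltonian. A semigroup has no Hamiltonian, and even for a flow the vectors $\delta_x$ may lie outside its domain (\cite[Section 5]{BBE}). It is not hard to see that each $T_t$, for small $t$, is near some Schur multiplier. The difficulty is to make these multipliers into a semigroup, since errors accumulate under iteration. The heart of our proof is the argument behind the next theorem, whose bound depends neither on the dimension nor on the number of iterations.

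\begin{theorem}\label{ThmStability}
Let $X$ be a countable set, $n\in\N$, and $\Phi$ be a normal c.p.\ contraction on $\cB(\ell_2(X))$ with $\|(\Phi^k-\id)\restriction\ell_\infty(X)\|\leq\theta$ for all $k\leq n$. Then there is a unital c.p.\ Schur multiplier $\Psi$ such that
\[
\|\Phi^k-\Psi^k\|_{\cb}\leq420\sqrt\theta\quad\text{for all }k\leq n.
\]
\end{theorem}

\subsection{Coarse embeddability and property A}

Property A and coarse embeddability into Hilbert space are the two conditions in Yu's work on the coarse Baum--Connes conjecture (\cite{Yu}). The first is equivalent to nuclearity of $\cstu(X)$. The second has been characterized through Schur multipliers and quasi-locality (\cite{KnudbyLi,LiZhangZhu}), notions which refer to the diagonal $\ell_\infty(X)$. We obtain a characterization which uses only the abstract $\mathrm C^*$-algebra.

Say that $T$ is \emph{equicontinuous} on a set $P$ if $\sup_{p\in P}\|T_t(p)-p\|\to0$ as $t\to0$. Call $T$ \emph{dominant} if, whenever $T$ is equicontinuous on a set of minimal projections, so is every dynamical semigroup on the same algebra.

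\begin{theorem}\label{ThmEmbedding}
A u.l.f.\ metric space $X$ coarsely embeds into a Hilbert space if and only if $\cstu(X)$ admits a dominant dynamical semigroup.
\end{theorem}

There is a quantitative counterpart. Writing $e_{xy}$ for the matrix units, define the \emph{decoherence time} of a pair of points by
\[
\tau_T(x,y)=\inf\{t>0:\|T_t(e_{xy})\|\leq e^{-1/2}\}\in(0,\infty].
\]
For every $T$, the function $\tau_T^{-1/2}$ is asymptotically a Hilbertian pseudometric.

\begin{corollary}\label{CorDecoherence}
Let $X$ be a u.l.f.\ metric space and let $T$ be a dynamical semigroup on $\cstu(X)$ with symbol $(f,h)$. For each $\eps>0$ there is $K>0$ such that
\[
\big|\tau_T(x,y)^{-1/2}-\|f_x-f_y\|\big|\leq\eps\|f_x-f_y\|+K\quad\text{for all }x,y\in X.
\]
Consequently, the Hilbert compression exponent of an infinite finitely generated group $X$ is the supremum of all $\alpha>0$ (or $0$, if there are none) such that $\tau_T(x,y)=O(d(x,y)^{-2\alpha})$ as $d(x,y)\to\infty$ for some dynamical semigroup $T$ on $\cstu(X)$.
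\end{corollary}

Ewert and Meyer described Roe algebras of Euclidean spaces by continuity under a group action (\cite{EwertMeyer}). Braga showed that, for any u.l.f.\ space, the operators which are continuous under all diagonal flows form the quasi-local algebra (\cite{Braga}). Fu, Li and Zhang showed that the latter equals $\cstu(X)$ only in the presence of property A (\cite{FuLiZhang}). Our last theorem determines when one semigroup suffices to single out $\cstu(X)$.

\begin{theorem}\label{ThmPropA}
A u.l.f.\ metric space $X$ has property A if and only if there is a semigroup $(P_t)_{t\geq0}$ of normal c.p.\ contractions on $\cB(\ell_2(X))$ such that
\[
\cstu(X)=\Big\{a\in\cB(\ell_2(X)):\lim_{t\to0}\|P_t(a)-a\|=0\Big\}.
\]
\end{theorem}

\section{Preliminaries}\setcounter{subsection}{1}

Unless stated otherwise, $X$ is a u.l.f.\ metric space, $H=\ell_2(X)$ and $A=\cstu(X)$. The algebra $A$ contains $\ell_\infty(X)$ and the compact operators, and the $v_g$ span a dense subspace of it. For $B\subseteq X$, $p_B$ is the projection onto $\ell_2(B)$, and $p_x=p_{\{x\}}$. Inner products are linear in the first variable, and $\eta^*$ is the functional $\langle\cdot,\eta\rangle$. We write $\Phi\leq\Psi$ if $\Psi-\Phi$ is c.p.

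We denote the positive dyadic rationals by $\D$. For families indexed by $\D$, limits as $t\to0$ are taken along $\D$.

\subsection{Continuity on the diagonal}

The following lemma is in the spirit of Elliott's theorem on sequences of c.p.\ maps of a von Neumann algebra (\cite{Elliott}). Here, however, $\ell_\infty(X)$ need not be invariant.

\begin{lemma}\label{LemmaUniform}
Let $T$ be a dynamical semigroup on $A$ and let
\[
\eps_T(t)=\sup_{s\leq t}\|(T_s-\id)\restriction\ell_\infty(X)\|.
\]
Then $\eps_T(t)\to0$ as $t\to0$.
\end{lemma}

\begin{proof}
The norm of a self-adjoint operator is computed by vector states. So it suffices to show that, for any $t_n\to0$ and any unit vectors $\eta_n$, the functionals $\mu_n(a)=\langle(T_{t_n}(a)-a)\eta_n,\eta_n\rangle$ on $\ell_\infty(X)$ tend to $0$ in norm.

For $\mu\in\ell_\infty(X)^*$, let $\mu'(a)=\sum_xa_{xx}\mu(p_x)$. Phillips' lemma (\cite[Chapter VII]{Diestel}) says that $\sum_x|\mu_n(p_x)|\to0$ for every weak$^*$ null sequence $(\mu_n)_n$. Hence $\|\mu_n'\|\to0$. Now $\mu-\mu'$ is positive if $\mu$ is positive, and it vanishes if $\mu$ is a vector state. Therefore $\mu_n-\mu_n'$ is positive, and its norm $\mu_n(1)-\mu_n'(1)$ tends to $0$.
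\end{proof}

\subsection{The normal part of a semigroup}

Let $\Phi\colon A\to\cB(H)$ be c.p. Its Stinespring representation is the direct sum of a representation which is nondegenerate on the compacts and one which annihilates them. This gives $\Phi=\Phi^{\nor}\restriction A+\Phi^{\sing}$, where $\Phi^{\nor}$ is a normal c.p.\ map on $\cB(H)$ and $\Phi^{\sing}$ is a c.p.\ map on $A$ which vanishes on the compacts. If $\Psi$ is normal and $\Psi\restriction A\leq\Phi$, then $\Psi\leq\Phi^{\nor}$ on the compacts, and hence on $\cB(H)$.

Let $T$ be a dynamical semigroup on $A$. On $A$ we have
\[
T_{s+t}-T_s^{\nor}T_t^{\nor}=T_s^{\sing}T_t+T_s^{\nor}T_t^{\sing},
\]
so $T_s^{\nor}T_t^{\nor}\leq T_{s+t}^{\nor}$. For $t\in\D$, the maps $(T_{2^{-m}}^{\nor})^{2^mt}$, which are defined for large $m$, therefore decrease with $m$. A decreasing sequence of positive functionals converges in norm, so the preadjoints of these maps converge strongly. Thus
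\[
N_t=\lim_m\,(T_{2^{-m}}^{\nor})^{2^mt}\qquad(t\in\D)
\]
defines a semigroup of normal c.p.\ contractions on $\cB(H)$ with $N_t\restriction A\leq T_t$. We call $N$ the \emph{normal part} of $T$.

\begin{lemma}\label{LemmaNormal}
For $t\in\D$ we have $\|T_t-N_t\restriction A\|_{\cb}\leq2\eps_T(t)$. Moreover, $\|\omega\circ N_t-\omega\|\to0$ as $t\to0$ for each normal functional $\omega$ on $\cB(H)$.
\end{lemma}

\begin{proof}
Write $t=k\tau$ with $\tau=2^{-m}$, and let $\eps=\eps_T(t)$, $P=T_\tau^{\nor}$ and $Q=T_\tau^{\sing}$. On $A$,
\[
T_t=P^k+\sum_{j=0}^{k-1}P^jQT_{(k-1-j)\tau}.
\]
Let $B\subseteq X$ be finite. For $s\leq t$ we have $T_s(p_B)\leq p_B+\eps$, and $Q(p_B)=0$. So $QT_s(p_B)\leq\eps Q(1)\leq\eps(1-P(1))$. Summing a telescoping series gives
\[
p_B-\eps\leq T_t(p_B)\leq P^k(1)+\eps(1-P^k(1))\leq P^k(1)+\eps.
\]
Letting $B$ increase to $X$ and then $m\to\infty$, we get $N_t(1)\geq1-2\eps$. The cb-norm of the c.p.\ map $T_t-N_t\restriction A$ is the norm of its value at $1$, so the first assertion follows.

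Next, $N_t(1-p_x)_{xx}\leq\eps$ for all $x$. By Cauchy--Schwarz, for $a\in\cB(H)$ the entry $N_t(a)_{xy}$ differs by at most $2\sqrt\eps\|a\|$ from $N_t(p_xap_y)_{xy}=a_{xy}N_t(e_{xy})_{xy}$. As $N_t(e_{xy})\to e_{xy}$, the second assertion holds for the functionals $a\mapsto a_{xy}$. These span a dense subspace of the predual.
\end{proof}

\subsection{Product systems and corners}

A \emph{product system} is here a family of Hilbert spaces $E=(E_t)_{t\in\D}$ with associative unitary identifications $E_s\otimes E_t=E_{s+t}$. An \emph{evolution} in $E$ is a family of contractions $V_t\colon H\to E_t\otimes H$ with $V_{s+t}=(1\otimes V_t)V_s$. It \emph{implements} the semigroup $a\mapsto V_t^*(1\otimes a)V_t$. A \emph{unit} is a family of norm one vectors $u_t\in E_t$ with $u_{s+t}=u_s\otimes u_t$.

The next lemma is standard (see \cite{BhatSkeide,BhatMukherjee}) and holds for any Hilbert space $H$.

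\begin{lemma}\label{LemmaProduct}
Every semigroup $(N_t)_{t\in\D}$ of normal c.p.\ contractions on $\cB(H)$ is implemented by an evolution $V^0$ in a product system $E^0$ with the following property. For any evolution $V$ in a product system $E$ implementing $N$, there are isometries $J_t\colon E_t^0\to E_t$ with $J_{s+t}=J_s\otimes J_t$ and $(J_t\otimes1)V_t^0=V_t$.
\end{lemma}

\begin{proof}
For $\tau=2^{-m}$, write $N_\tau=U_\tau^*(1\otimes\cdot)U_\tau$, where $U_\tau\colon H\to L_\tau\otimes H$ and the vectors $(1\otimes\eta^*)U_\tau\zeta$ span a dense subspace of $L_\tau$. The inner products of these vectors are determined by $N_\tau$. So any other such representation of $N_\tau$, minimal or not, is obtained from this one by a unique isometry defined on $L_\tau$.

In particular, there is an isometry $L_\tau\to L_{\tau/2}^{\otimes2}$ carrying $U_\tau$ to $(1\otimes U_{\tau/2})U_{\tau/2}$. Let $E_t^0$ be the inductive limit of the spaces $L_\tau^{\otimes t/\tau}$ under the tensor powers of these isometries, and let $V_t^0$ be the common image of the iterates of the $U_\tau$. Given $V$, the tensor powers of the isometries $L_\tau\to E_\tau$ are compatible, by uniqueness, and they define $J_t$.
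\end{proof}

The link between corners and morphisms of product systems used below goes back to \cite{Powers,BhatMukherjee}.

\begin{proposition}\label{PropCorner}
Let $T$ and $T'$ be dynamical semigroups on $A$ with normal parts $N$ and $N'$. The following are equivalent.
\begin{enumerate}
\item\label{Corner1} $T\sim T'$.
\item\label{Corner2} There are evolutions $V$ and $V'$ in one product system, implementing $N$ and $N'$, with $\|V_t-V_t'\|\to0$ as $t\to0$.
\item\label{Corner3} As in \eqref{Corner2}, except that $V'$ is only required to satisfy $V_t'^*(1\otimes\cdot)V_t'\leq N_t'$.
\end{enumerate}
\end{proposition}

\begin{proof}
\eqref{Corner1}$\Rightarrow$\eqref{Corner2}: Let $C$ and $R$ be as in Definition \ref{DefCorner}. The algebra $\mathrm M_2(A)$ contains the compact operators on $H\oplus H$, so $R_t^{\nor}$ is defined. Comparing on the compacts, we see that it is given by the same formula as $R_t$, with $T_t^{\nor}$ and $(T_t')^{\nor}$ on the diagonal. Taking powers and limits, the formula with $N_t$ and $N_t'$ on the diagonal defines a semigroup $(\tilde R_t)_{t\in\D}$ of normal c.p.\ contractions on $\cB(H\oplus H)$.

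Let $Y$ be an evolution implementing $\tilde R$. If $p$ is the projection onto either summand, then $p\tilde R_t(1-p)p=0$, and so $(1\otimes(1-p))Y_tp=0$. Hence $Y=V\oplus V'$, where $V$ and $V'$ implement $N$ and $N'$, and $V_t^*V_t'=C_t(1)$. Therefore
\[
\|V_t-V_t'\|^2\leq\|2-C_t(1)-C_t(1)^*\|\to0.
\]

\eqref{Corner2}$\Rightarrow$\eqref{Corner3} is trivial.

\eqref{Corner3}$\Rightarrow$\eqref{Corner1}: For $t\in\D$, let $C_t(a)=V_t^*(1\otimes a)V_t'$. This is a semigroup of normal contractions. The associated map $R_t$ is the sum of the c.p.\ map implemented by $V_t\oplus V_t'$ and of two c.p.\ maps acting on the diagonal entries, so it is c.p.

Since $\|C_t-N_t\|\leq\|V_t-V_t'\|$, Lemma \ref{LemmaNormal} gives $\|C_t(1)-1\|\to0$, and $\|\omega\circ C_t-\omega\|\to0$ for every normal $\omega$. By the semigroup law, $t\in\D\mapsto\omega\circ C_t$ is then uniformly continuous. So the preadjoint semigroup extends continuously to $[0,\infty)$. Complete positivity of $R_t$ and the bounds on $\|C_t(1)-1\|$ pass to weak$^*$ limits, so the extension is the required corner.
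\end{proof}

\begin{corollary}\label{CorEquivRel}
Cocycle equivalence is an equivalence relation. If $T\sim T'$, then $\|T_t-T_t'\|_{\cb}\to0$ as $t\to0$.
\end{corollary}

\begin{proof}
Condition \eqref{Corner2} is reflexive and symmetric. Suppose that evolutions $V,V'$ in $E$ witness $T\sim T'$, and that evolutions $Y',Y''$ in $E'$ witness $T'\sim T''$. Let $J$ and $J'$ be the isometries given by Lemma \ref{LemmaProduct} for the implementations $V'$ and $Y'$ of $N'$, and put $\Gamma_t=J_tJ_t'^*$. Then $\Gamma_{s+t}=\Gamma_s\otimes\Gamma_t$ and $(\Gamma_t\otimes1)Y_t'=V_t'$. So $V_t''=(\Gamma_t\otimes1)Y_t''$ is an evolution in $E$ with
\[
V_t''^*(1\otimes\cdot)V_t''\leq N_t''\quad\text{and}\quad\|V_t'-V_t''\|\leq\|Y_t'-Y_t''\|.
\]
By \eqref{Corner3}, $T\sim T''$.

The last assertion holds along $\D$ by \eqref{Corner2} and Lemma \ref{LemmaNormal}. It extends to real $t$ because the cb-norm is lower semicontinuous under pointwise limits.
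\end{proof}

\section{Diagonal semigroups}\setcounter{subsection}{1}

In this section we answer the second part of Question \ref{QuestionMain}. We first note why $d_\Heis$ is a metric. With $\nu(\xi,s)=\frac12\|\xi\|^2+is$, we have $q(g,g')=\nu(g^{-1}g')$ and
\[
\nu\big((\xi,s)(\eta,r)\big)=\nu(\xi,s)+\nu(\eta,r)+\langle\eta,\xi\rangle.
\]
Since $\|\xi\|^2\leq2|\nu(\xi,s)|$, the function $|\nu|^{1/2}$ is subadditive.

\begin{lemma}\label{LemmaScalar}
Let $c\colon\D\to\C$ satisfy $|c|\leq1$ and $c(s+t)=c(s)c(t)$. Suppose that $r\in\D$ and that $|c(t)-1|\leq1/2$ for all $t\leq r$. Then $c(t)=e^{-tz}$ for some $z$ with $\re z\geq0$ and $|z|\leq1/r$. In particular, $|c(t)-1|\leq t/r$ for all $t\in\D$.
\end{lemma}

\begin{proof}
The principal logarithm of $c$ is additive on $\D\cap(0,r]$, hence linear there. Its modulus at $r$ is at most $\log2<1$.
\end{proof}

\begin{proposition}\label{PropDiagonal}
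For any $F\colon X\to\Heis$, formula \eqref{EqSF} defines a semigroup of normal unital c.p.\ maps on $\cB(H)$ which preserve $A$. If $F$ is coarse, it restricts to a dynamical semigroup on $A$. Conversely, if $\|S_{F,t}(a)-a\|\to0$ along $\D$ for all $a\in A$, then $F$ is coarse.
\end{proposition}

\begin{proof}
Write $F=(f,h)$. In the Fock space $\bigoplus_{n\geq0}\ell_2^{\otimes n}$, consider the unit vectors
\begin{equation}\label{EqCoherent}
w_x(t)=e^{-t\|f_x\|^2/2-ith_x}\bigoplus_{n\geq0}\frac{(\sqrt tf_x)^{\otimes n}}{\sqrt{n!}}.
\end{equation}
They satisfy $\langle w_y(t),w_x(t)\rangle=e^{-t\psi_F(x,y)}$. So $S_{F,t}=W^*(1\otimes\cdot)W$ for the isometry $W\delta_x=w_x(t)\otimes\delta_x$. This map does not increase propagation, so it preserves $A$. For a partial translation $g$,
\[
\|S_{F,t}(v_g)-v_g\|=\sup_x|e^{-t\psi_F(g(x),x)}-1|.
\]
This tends to $0$ if $\sup_x|\psi_F(g(x),x)|<\infty$. By Lemma \ref{LemmaScalar}, it tends to $0$ along $\D$ only in that case. As $X$ is u.l.f., each set $\{(x,y):d(x,y)\leq r\}$ is a finite union of graphs of partial translations, and the result follows.
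\end{proof}

For real valued $\psi_F$, these are the familiar Markov semigroups of Schur multipliers (see \cite{Arhancet}). The Heisenberg group enters through the classical analysis of the covariance of units (see \cite{Arveson}), which we need in the following form.

\begin{lemma}\label{LemmaKernel}
Let $(u_\alpha)_{\alpha\in I}$ be a countable family of units of a product system such that $\langle u_{\beta,t},u_{\alpha,t}\rangle\to1$ as $t\to0$, for all $\alpha,\beta\in I$. Then there is $F\colon I\to\Heis$ with $\langle u_{\beta,t},u_{\alpha,t}\rangle=e^{-t\psi_F(\alpha,\beta)}$ for all $\alpha,\beta$ and $t$.
\end{lemma}

\begin{proof}
By Lemma \ref{LemmaScalar}, $\langle u_{\beta,t},u_{\alpha,t}\rangle=e^{-t\psi(\alpha,\beta)}$ for a Hermitian kernel $\psi$ vanishing on the diagonal. Fix $o\in I$. The kernel
\[
\psi(\alpha,o)+\psi(o,\beta)-\psi(\alpha,\beta)=\lim_{t\to0}t^{-1}\langle u_{\beta,t}-u_{o,t},u_{\alpha,t}-u_{o,t}\rangle
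\]
is positive semidefinite, so it equals $\langle f_\beta,f_\alpha\rangle$ for some vectors $f_\alpha\in\ell_2$. In particular, $\|f_\alpha\|^2=2\re\psi(\alpha,o)$. Put $h_\alpha=-\im\psi(\alpha,o)$ and $F=(f,h)$. Substituting in the definition of $q$ gives $\psi_F=\psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}\eqref{Main2}]
Congruent maps define the same semigroup, so for sufficiency we may assume that $F$ and $G$ are close. Let $C_t$ be Schur multiplication by $e^{-tq(F(x),G(y))}$. The associated $R_t$ is the Schur multiplier given by the map $F\sqcup G\colon X\sqcup X\to\Heis$, so it is c.p.\ by \eqref{EqCoherent}. Moreover, $\|C_t(1)-1\|\leq t\sup_x|q(F(x),G(x))|$. Hence $S_F\sim S_G$.

Conversely, suppose that $S_F\sim S_G$, and take $V$ and $V'$ as in Proposition \ref{PropCorner}\eqref{Corner2}. The normal parts are the Schur multipliers \eqref{EqSF} on $\cB(H)$, which fix $p_x$ and $1-p_x$. So $V_t\delta_x=u_{x,t}\otimes\delta_x$ and $V_t'\delta_x=u'_{x,t}\otimes\delta_x$ for some units $u_x$ and $u_x'$. These satisfy
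\[
\langle u_{y,t},u_{x,t}\rangle=e^{-t\psi_F(x,y)},\quad\langle u'_{y,t},u'_{x,t}\rangle=e^{-t\psi_G(x,y)},\quad\sup_x\|u_{x,t}-u'_{x,t}\|\to0.
\]
Lemma \ref{LemmaKernel}, applied to all these units at once, gives maps $\tilde F$ and $\tilde G$, congruent to $F$ and $G$, with $\langle u'_{x,t},u_{x,t}\rangle=e^{-tq(\tilde F(x),\tilde G(x))}$. This tends to $1$ uniformly in $x$, so $\tilde F$ and $\tilde G$ are close by Lemma \ref{LemmaScalar}.
\end{proof}

\section{Maps whose powers almost fix the diagonal}\setcounter{subsection}{1}

In this section, $X$ is only a countable set. We fix a nonzero Hilbert space $E$, a contraction $V\colon H\to E\otimes H$, and the map $\Phi=V^*(1\otimes\cdot)V$. The iterates $V_k\colon H\to E^{\otimes k}\otimes H$, defined by $V_1=V$ and $V_{j+k}=(1\otimes V_k)V_j$, implement the powers $\Phi^k$.

The next proposition is our main technical result. Its first step resembles the unravelling of a master equation by orthogonal jumps (\cite{Diosi}). A particle which jumps to $\delta^\perp$ is unlikely to be found at $\delta$ later on, so the probabilities of all the jumps have a small sum. The last step is the Fourier analytic argument from linearity testing (\cite{BCHKS}).

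\begin{proposition}\label{PropUnit}
Let $\delta\in H$ be a unit vector and let $p$ be the projection onto $\C\delta$. Suppose that $\|\Phi^k(p)-p\|\leq\theta$ for all $k\leq n$. Then there is a unit vector $u\in E$ such that
\[
\|V_k\delta-u^{\otimes k}\otimes\delta\|\leq208\sqrt\theta\quad\text{for all }k\leq n.
\]
\end{proposition}

\begin{proof}
Let $\gamma=2\sqrt\theta$. We may assume that $\gamma\leq1/48$, since otherwise the bound exceeds $2$.

\begin{claim}\label{ClaimProduct}
There are unit vectors $e_1,\dots,e_n\in E$ such that $w_k=e_1\otimes\dots\otimes e_k$ satisfies $\|V_k\delta-w_k\otimes\delta\|\leq\gamma$ for all $k\leq n$.
\end{claim}

\begin{proof}
Let $\varphi_0=\delta$. Given $\varphi_{k-1}\in H$, write $(1\otimes\delta^*)V\varphi_{k-1}=c_ke_k$, where $c_k\geq0$ and $e_k\in E$ is a unit vector, and put
\[
\varphi_k=(e_k^*\otimes1)V\varphi_{k-1},\qquad r_k=V\varphi_{k-1}-e_k\otimes\varphi_k.
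\]
Then $\langle\varphi_k,\delta\rangle=c_k$, and $r_k$ is annihilated by both $e_k^*\otimes1$ and $1\otimes\delta^*$. That is, $r_k\in e_k^\perp\otimes\delta^\perp$. Orthogonality in the first factor gives
\begin{equation}\label{EqJump}
\langle\Phi(b)\varphi_{k-1},\varphi_{k-1}\rangle=\langle b\varphi_k,\varphi_k\rangle+\langle(1\otimes b)r_k,r_k\rangle
\end{equation}
for all $b\in\cB(H)$. Taking $b=1$, we get $\sum_k\|r_k\|^2\leq1$. Orthogonality in the second factor gives $\langle(1\otimes\Phi^i(p))r_j,r_j\rangle\leq\theta\|r_j\|^2$ for $0\leq i\leq n$. Iterating \eqref{EqJump}, we obtain
\[
1-\theta\leq\langle\Phi^k(p)\delta,\delta\rangle=c_k^2+\sum_{j=1}^k\langle(1\otimes\Phi^{k-j}(p))r_j,r_j\rangle\leq c_k^2+\theta.
\]
Finally, $\varphi_k=(w_k^*\otimes1)V_k\delta$, so $\langle V_k\delta,w_k\otimes\delta\rangle=c_k\geq c_k^2\geq1-2\theta$. Hence $\|V_k\delta-w_k\otimes\delta\|^2\leq4\theta$.
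\end{proof}

Using $V_{j+k}=(1\otimes V_k)V_j$ and applying Claim \ref{ClaimProduct} three times, we get
\begin{equation}\label{EqAlmostUnit}
\|w_{j+k}-w_j\otimes w_k\|\leq3\gamma\quad\text{whenever }j+k\leq n.
\end{equation}

\begin{claim}\label{ClaimPower}
There are a unit vector $e\in E$ and scalars $\lambda_k$ of modulus one such that $\|w_k-\lambda_ke^{\otimes k}\|\leq7\gamma$ for all $k\leq n$.
\end{claim}

\begin{proof}
Let $d_{il}=1-|\langle e_i,e_l\rangle|^2$. For $1\leq j<n$, \eqref{EqAlmostUnit} implies that
\[
1-9\gamma^2\leq|\langle w_n,w_j\otimes w_{n-j}\rangle|^2=\prod_{i=1}^{n-j}(1-d_{i,i+j})\leq\Big(1+\sum_{i=1}^{n-j}d_{i,i+j}\Big)^{-1}.
\]
So $\sum_id_{i,i+j}\leq10\gamma^2$. Summing over $j$ gives $\sum_{i,l}d_{il}\leq20n\gamma^2$, and hence $\sum_ld_{il}\leq20\gamma^2$ for some $i$. With $e=e_i$, we have $|\langle w_k,e^{\otimes k}\rangle|^2\geq1-20\gamma^2$. If $\lambda_k$ is the phase of this inner product, then $\|w_k-\lambda_ke^{\otimes k}\|^2\leq40\gamma^2$.
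\end{proof}

It remains to correct the phases. Multiplying $e$ by a scalar, we may assume that $\lambda_n=1$. Put $\lambda_0=1$. By \eqref{EqAlmostUnit} and Claim \ref{ClaimPower}, $|\lambda_{j+k}-\lambda_j\lambda_k|\leq24\gamma$ if $j+k\leq n$. If $j,k<n<j+k$, then $\lambda_j\lambda_k$ is within $24\gamma$ of $\lambda_j\lambda_{n-j}\lambda_{j+k-n}$, which is within $24\gamma$ of $\lambda_{j+k-n}$. Viewing $\lambda$ as a function on $\Z/n\Z$, we therefore have
\[
|\lambda_{j+k}-\lambda_j\lambda_k|\leq48\gamma\leq1\quad\text{for all }j,k\in\Z/n\Z.
\]
For a character $\chi$ of $\Z/n\Z$, let $\hat\lambda(\chi)=\frac1n\sum_k\lambda_k\overline{\chi(k)}$. Then $\sum_\chi|\hat\lambda(\chi)|^2=1$ and
\[
\re\sum_\chi|\hat\lambda(\chi)|^2\hat\lambda(\chi)=\frac1{n^2}\sum_{j,k}\re\big(\lambda_j\lambda_k\overline{\lambda_{j+k}}\big)\geq\frac12.
\]
So $|\hat\lambda(\chi)|\geq1/2$ for some $\chi$. Since
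\[
(\chi(j)-\lambda_j)\hat\lambda(\chi)=\frac1n\sum_k(\lambda_{j+k}-\lambda_j\lambda_k)\overline{\chi(k)},
\]
we get $|\chi(j)-\lambda_j|\leq96\gamma$ for all $j$. The vector $u=\chi(1)e$ thus satisfies
\[
\|V_k\delta-u^{\otimes k}\otimes\delta\|\leq\gamma+7\gamma+96\gamma=208\sqrt\theta.\qedhere
\]
\end{proof}

To pass from basis vectors to the operator norm, we average over signs, as in \cite{LorentzWillett,BBE}. For a unitary $w\in\cB(H)$, the operator $Z=(1\otimes w)V-Vw$ satisfies $Z^*Z\leq2-\Phi(w)^*w-w^*\Phi(w)$. Hence
\begin{equation}\label{EqCommutator}
\|(1\otimes w)Vw^*-V\|^2\leq2\|\Phi(w)-w\|.
\end{equation}

\begin{lemma}\label{LemmaAverage}
Suppose that $\|(\Phi-\id)\restriction\ell_\infty(X)\|\leq\theta$. Let $(u_x)_{x\in X}$ be unit vectors in $E$ and let $W$ be the isometry $\delta_x\mapsto u_x\otimes\delta_x$. Then
\[
\|V-W\|\leq\sqrt{2\theta}+\sup_x\|V\delta_x-W\delta_x\|.
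\]
\end{lemma}

\begin{proof}
Let $\Xi$ be the weak integral of $(1\otimes w)Vw^*$ over $w\in\{-1,1\}^X$ with respect to Haar measure. By \eqref{EqCommutator}, $\|V-\Xi\|\leq\sqrt{2\theta}$. We have $(\Xi-W)\delta_x=(1\otimes p_x)(V-W)\delta_x$. These vectors are pairwise orthogonal, so $\|\Xi-W\|\leq\sup_x\|(V-W)\delta_x\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmStability}]
Write $\Phi=V^*(1\otimes\cdot)V$. For each $x$, let $u_x$ be given by Proposition \ref{PropUnit} for $\delta=\delta_x$. Let $W$ be as in Lemma \ref{LemmaAverage} and let $\Psi=W^*(1\otimes\cdot)W$. This is Schur multiplication by $\langle u_y,u_x\rangle$, and $\Psi^k$ is implemented by $W_k\delta_x=u_x^{\otimes k}\otimes\delta_x$. Lemma \ref{LemmaAverage}, applied to $V_k$, gives $\|V_k-W_k\|\leq210\sqrt\theta$. Finally, $\|\Phi^k-\Psi^k\|_{\cb}\leq2\|V_k-W_k\|$.
\end{proof}

\section{Cocycle equivalence of dynamical semigroups}\setcounter{subsection}{1}

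We now let the time step go to zero. On each short time interval, this yields units with a small error. We then show that the units obtained on one such interval work at all smaller scales.

\begin{proof}[Proof of Theorem \ref{ThmMain}\eqref{Main1}]
Let $N$ be the normal part of $T$, and let $V$ be an evolution in a product system $E$ implementing $N$. Put $\theta(r)=3\eps_T(r)$ and $\kappa(r)=420\sqrt{\theta(r)}$. By Lemmas \ref{LemmaUniform} and \ref{LemmaNormal}, $\theta(r)\to0$ as $r\to0$, and
\[
\|(N_t-\id)\restriction\ell_\infty(X)\|\leq\theta(r)\quad\text{for all }t\in\D\cap(0,r].
\]
Fix $r_0\in\D$ with $\kappa(r_0)\leq1/4$.

\begin{claim}
For each $x\in X$ and each $r\in\D\cap(0,r_0]$, there is a unit $u_x^r$ of $E$ such that $\|V_t\delta_x-u^r_{x,t}\otimes\delta_x\|\leq\kappa(r)$ for all $t\in\D\cap(0,r]$.
\end{claim}

\begin{proof}
For large $m$, apply Proposition \ref{PropUnit} to the contraction $V_{2^{-m}}$, the vector $\delta_x$ and $n=2^mr$. This gives a unit vector $z_m\in E_{2^{-m}}$. Fix a free ultrafilter on $\N$ and, for each $t\in\D$, let $y_t\in E_t$ be the weak limit of $z_m^{\otimes2^mt}$ along it.

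Weak limits of bounded sequences commute with tensor products, so $y_{s+t}=y_s\otimes y_t$. For $t\leq r$, we have $\|V_t\delta_x-y_t\otimes\delta_x\|\leq208\sqrt{\theta(r)}$ and $\|V_t\delta_x\|\geq1-\theta(r)$. Hence
\[
0\leq1-\|y_t\|\leq209\sqrt{\theta(r)}<1.
\]
So $y_t\neq0$ for $t\leq r$, and then for all $t\in\D$. Take $u^r_{x,t}=y_t/\|y_t\|$.
\end{proof}

Put $u_x=u_x^{r_0}$ and define an evolution $W$ in $E$ by $W_t\delta_x=u_{x,t}\otimes\delta_x$. Let $r\in\D\cap(0,r_0]$. The function $c(t)=\langle u_{x,t},u^r_{x,t}\rangle$ is multiplicative, and $|c(t)-1|\leq\kappa(r_0)+\kappa(r)\leq1/2$ for $t\leq r$. By Lemma \ref{LemmaScalar}, $\|u_{x,t}-u^r_{x,t}\|^2\leq2t/r$. Lemma \ref{LemmaAverage} now gives
\[
\|V_t-W_t\|\leq\sqrt{2\theta(r)}+\kappa(r)+\sqrt{2t/r}\quad\text{for all }t\leq r.
\]
Letting $t\to0$ and then $r\to0$, we conclude that $\|V_t-W_t\|\to0$.

With Lemma \ref{LemmaNormal}, this shows that $W_t^*(1\otimes a)W_t\to a$ in norm for every $a\in A$. Taking $a=e_{xy}$, we get $\langle u_{y,t},u_{x,t}\rangle\to1$. By Lemma \ref{LemmaKernel}, $W$ implements $(S_{F,t})_{t\in\D}$ for some $F\colon X\to\Heis$. By Proposition \ref{PropDiagonal}, $F$ is coarse. So $T\sim S_F$ by Proposition \ref{PropCorner}. The statement about the cb-norm follows from Corollary \ref{CorEquivRel}.
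\end{proof}

\subsection{Applications}

We first check that Definition \ref{DefCorner} extends the usual notion for flows. We use three known results. Every flow on $A$ has the form $\Ad(e^{itk})$ for a self-adjoint operator $k$ on $H$ (\cite[Proposition 1.3.3]{BBE}). An automorphism of a $\mathrm C^*$-algebra at distance less than $2$ from the identity is the exponential of a bounded $^*$-derivation (\cite[Theorem 7]{KadisonRingrose}). Every bounded derivation of $A$ is inner (\cite{LorentzWillett}).

\begin{proposition}\label{PropFlows}
Flows $\sigma$ and $\rho$ on $A$ are cocycle equivalent if and only if $\sigma$ is a cocycle perturbation of $\rho$.
\end{proposition}

\begin{proof}
Write $\sigma_t=\Ad(e^{itl})$ and $\rho_t=\Ad(e^{itk})$. If $\sigma$ is the perturbation of $\rho$ by a cocycle $(c_t)_t$, then $C_t(a)=c_te^{itk}ae^{-itk}$ is a corner with $C_t(1)=c_t$.

Conversely, suppose that $\sigma\sim\rho$, and let $c_t=e^{itl}e^{-itk}$. By Corollary \ref{CorEquivRel}, the automorphisms $\Ad(c_t)=\sigma_t\rho_{-t}$ of $A$ converge in norm to the identity as $t\to0$. By the results just quoted, they are inner for small $|t|$. As $A$ is irreducible, $c_t\in A$ for these $t$. The identity $c_{t+s}=c_te^{itk}c_se^{-itk}$ then gives $c_t\in A$ for all $t$.

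Fix $x\in X$. For a unit vector $\xi$, applying the commutator of $c_t$ and $\xi\delta_x^*$ to $\delta_x$ gives
\[
\|c_t\xi-\langle c_t\delta_x,\delta_x\rangle\xi\|\leq\|\Ad(c_t)-\id\|.
\]
So $\|c_t-1\|\to0$, and $(c_t)_t$ is a norm continuous cocycle.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorReversible}]
Let $F=(f,h)$.

(1)$\Rightarrow$(2): Since $T_1=T_{1-t}T_t$, there is $c>0$ such that $\|T_t(a)\|\geq c\|a\|$ for all $a\in A$ and $t\leq1$. Choose $t\in(0,1]$ with $\|T_t-S_{F,t}\|\leq c/2$. Then $e^{-t\|f_x-f_y\|^2/2}=\|S_{F,t}(e_{xy})\|\geq c/2$ for all $x,y$, so $f$ is bounded.

(2)$\Rightarrow$(3): We have $q(F(x),(0,h_x))=\|f_x\|^2/2$, so $F$ is close to $(0,h)$. Hence $h$ is coarse, and $T\sim\sigma_h$ by Theorem \ref{ThmMain}.

(3)$\Rightarrow$(1): For small $t$ we have $\|T_t-\sigma_{h,t}\|<1$, so $T_t$ is invertible. The semigroup law extends this to all $t$.

Suppose now that each $T_t$ is a $^*$-homomorphism, and fix $x\in X$. For small $t$, $T_t(p_x)\neq0$. Every nonzero closed ideal of $A$ contains the compacts, so $T_t$ is then isometric. The argument for (1)$\Rightarrow$(2) shows that $f$ is bounded. Thus each $T_t$ is an automorphism, $T$ extends to a flow, and Proposition \ref{PropFlows} applies.
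\end{proof}

Dynamical semigroups $T$ on $\cstu(X)$ and $T'$ on $\cstu(Y)$ are \emph{cocycle conjugate} if $\alpha T\alpha^{-1}\sim T'$ for some $^*$-isomorphism $\alpha\colon\cstu(X)\to\cstu(Y)$. Vignati proved that isomorphic uniform Roe algebras come from bijectively coarsely equivalent spaces, and that every automorphism is induced, modulo inner ones, by a bijective coarse equivalence (\cite{Vignati}). These results are used only in the next corollary.

\begin{corollary}\label{CorConjugacy}
Let $X$ and $Y$ be u.l.f.\ metric spaces, and let $T$ and $T'$ be dynamical semigroups on $\cstu(X)$ and $\cstu(Y)$ with symbols $F$ and $F'$. They are cocycle conjugate if and only if there is a bijective coarse equivalence $g\colon X\to Y$ such that $F$ and $F'\circ g$ are close up to congruence.
\end{corollary}

\begin{proof}
By the results just quoted, the isomorphisms are the maps $\Ad(w)\circ\Ad(v_g)$, where $g$ is a bijective coarse equivalence, $v_g\delta_x=\delta_{g(x)}$, and $w\in\cstu(Y)$ is unitary. Conjugation by $\Ad(v_g)$ replaces the symbol $F$ by $F\circ g^{-1}$. By Theorem \ref{ThmMain}, it remains to see that conjugation by $\Ad(w)$ preserves the class of a semigroup. If $V$ implements its normal part $N$, then $(1\otimes w)V_tw^*$ implements the normal part of the conjugate. Since $N_t(w)\to w$, \eqref{EqCommutator} and Proposition \ref{PropCorner} show that the two semigroups are cocycle equivalent.
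\end{proof}

\section{Coarse embeddability and decoherence}\setcounter{subsection}{1}

A coarse map is a \emph{coarse embedding} if each family of pairs whose images are at bounded distance is itself at bounded distance. The minimal projections of $A$ are those of rank one. If $p$ is the projection onto a unit vector $\xi$, let $\mu_p$ be the probability measure on $X\times X$ with weights $|\xi_x|^2|\xi_y|^2$.

\begin{lemma}\label{LemmaEquicontinuous}
A dynamical semigroup with symbol $F$ is equicontinuous on a set $P$ of minimal projections if and only if
\[
\lim_{R\to\infty}\ \sup_{p\in P}\mu_p(\{|\psi_F|\geq R\})=0.
\]
\end{lemma}

\begin{proof}
By Theorem \ref{ThmMain}, we may assume that the semigroup is $S_F$. Bounding the operator norm by the Hilbert--Schmidt norm, we get
\[
\|S_{F,t}(p)-p\|^2\leq\int|1-e^{-t\psi_F}|^2\,d\mu_p\leq t^2R^2+4\mu_p(\{|\psi_F|\geq R\}).
\]
This proves sufficiency. For necessity, note that
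\[
\|S_{F,t}(p)-p\|\geq\langle(p-S_{F,t}(p))\xi,\xi\rangle=\int(1-\re e^{-t\psi_F})\,d\mu_p.
\]
The integrand is nonnegative. Where $|\psi_F|\geq R$, its average over $t\in[0,4/R]$ is at least $1/2$. Hence $\mu_p(\{|\psi_F|\geq R\})\leq2\sup_{t\leq4/R}\|S_{F,t}(p)-p\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmEmbedding}]
Let $f\colon X\to\ell_2$ be a coarse embedding, which we may take with real coordinates, and let $F=(f,0)$. Then $\psi_F(x,y)=\frac12\|f_x-f_y\|^2$. For every coarse $G\colon X\to\Heis$, the kernel $\psi_G$ is bounded on each set $\{|\psi_F|<R\}$. So $S_F$ is dominant by Theorem \ref{ThmMain} and Lemma \ref{LemmaEquicontinuous}.

Conversely, let $T$ be dominant, with symbol $F$. Suppose that $F$ is not a coarse embedding. Then there are $x_n,y_n\in X$ with $d(x_n,y_n)\to\infty$ and $\sup_n|\psi_F(x_n,y_n)|<\infty$. On the Banach space of Lipschitz functions modulo constants, the functional $h\mapsto h_{x_n}-h_{y_n}$ has norm $d(x_n,y_n)$. By the uniform boundedness principle, there is a Lipschitz $h\colon X\to\R$ with $\sup_n|h_{x_n}-h_{y_n}|=\infty$.

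Let $P$ consist of the projections onto the vectors $\delta_{x_n}+\delta_{y_n}$. By Lemma \ref{LemmaEquicontinuous}, $T$ is equicontinuous on $P$ and $\sigma_h$ is not. This contradicts dominance, so $F$ is a coarse embedding into $\Heis$.

To finish, we use that $d_\Heis^{1/2}$ is equivalent to a Hilbertian metric (cf.\ \cite{LeeNaor}). Fix $o\in X$. With the vectors in \eqref{EqCoherent}, let $\beta_x(t)=t^{-3/4}(w_x(t)-w_o(t))$. Then
\[
\int_0^\infty\|\beta_x(t)-\beta_y(t)\|^2\,dt=2\re\int_0^\infty\frac{1-e^{-t\psi_F(x,y)}}{t^{3/2}}\,dt=4\sqrt\pi\,\re\sqrt{\psi_F(x,y)}.
\]
If $\re z\geq0$, then $\sqrt{|z|/2}\leq\re\sqrt z\leq\sqrt{|z|}$. So $x\mapsto\beta_x$ is a coarse embedding into a Hilbert space.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorDecoherence}]
We may assume that $\eps<1$. Choose $\gamma>0$ such that
\[
e^{-1/(2(1-\eps)^2)}+\gamma<e^{-1/2}<e^{-1/(2(1+\eps)^2)}-\gamma,
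\]
and then $r>0$ such that $\|T_t-S_{F,t}\|\leq\gamma$ for $t\leq r$, where $F=(f,h)$. Fix $x,y$ and let $s=\|f_x-f_y\|$. For $t\leq r$, the norm $\|T_t(e_{xy})\|$ is within $\gamma$ of $e^{-ts^2/2}$. It therefore exceeds $e^{-1/2}$ if $ts^2\leq(1+\eps)^{-2}$, and it is less than $e^{-1/2}$ if $ts^2=(1-\eps)^{-2}$. Hence
\[
(1-\eps)s-r^{-1/2}\leq\tau_T(x,y)^{-1/2}\leq(1+\eps)s+r^{-1/2}.
\]

The compression exponent of a finitely generated group is the supremum of the $\alpha$ for which some coarse $f\colon X\to\ell_2$ and some $c>0$ satisfy $\|f_x-f_y\|\geq c\,d(x,y)^\alpha$ whenever $d(x,y)$ is large (\cite{GuentnerKaminker}). The first component of any symbol is coarse. Conversely, each coarse $f$ with real coordinates is the first component of the symbol of $S_{(f,0)}$. The last assertion follows.
\end{proof}

\section{Property A and continuity points}\setcounter{subsection}{1}

The space $X$ has \emph{property A} if, for each $j\in\N$, there are unit vectors $(\xi_x^j)_{x\in X}$ in $H$ and $R_j>0$ such that $\xi_x^j$ is supported in the $R_j$-ball around $x$, and $\|\xi_x^j-\xi_y^j\|\leq2^{-j}$ whenever $d(x,y)\leq j$. An element $a\in A$ is a \emph{ghost} if $a_{xy}\to0$ as $(x,y)$ leaves the finite subsets of $X\times X$. The ghosts form a closed ideal. Roe and Willett proved that this ideal contains a noncompact operator whenever $X$ fails property A (\cite{RoeWillett}).

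The operator $b$ in the next proof is built by successive measurements, as in sequential decoding in quantum information theory.

\begin{lemma}\label{LemmaGhost}
Suppose that $X$ does not have property A. Then there is $a\in A$ such that no unital c.p.\ Schur multiplier $M$ with $\|M(a)-a\|\leq1/20$ maps $\cB(H)$ into $A$.
\end{lemma}

\begin{proof}
By \cite{RoeWillett} and functional calculus, there is a ghost $a$ with $0\leq a\leq1$ and essential norm $1$. Let $M$ be as in the statement. We construct, recursively in $s\in\N$, disjoint finite sets $Y_s\subseteq X$ and contractions $b_s\in\cB(\ell_2(Y_s))$.

Let $K$ bound the cardinality of the balls of radius $s$, and fix an even integer $m\geq(sK)^2$. The compression of $a$ to any cofinite set has norm $1$. So there are a finite set $Y=Y_s$, disjoint from the earlier ones, on which $a_{xx}\leq(60m^2)^{-2}$, and a unit vector $\eta\in\ell_2(Y)$ with $\langle a\eta,\eta\rangle\geq19/20$. We work in $\cB(\ell_2(Y))$, on which $M$ acts as a unital c.p.\ map.

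Let $g_1,\dots,g_m$ be independent, uniformly distributed elements of $\{-1,1\}^Y$. Put
\[
a_j=g_jp_Yap_Yg_j,\qquad\eta_j=g_j\eta,\qquad\omega_j=\langle M(\cdot)\eta_j,\eta_j\rangle.
\]
Each $\omega_j$ is a state, and $\omega_j(a_j)=\langle M(a)\eta,\eta\rangle\geq9/10$. Consider the random variables
\[
Q=\sum_{i\neq j}\omega_j(a_i)^{1/2},\qquad B=\sum_{\substack{x,y\in Y\\d(x,y)\leq s}}\Big|\sum_{j=1}^m(-1)^jg_j(x)g_j(y)\Big|\,|\eta_x||\eta_y|.
\]
The expectation of $a_i$ is the diagonal of $p_Yap_Y$, so $\mathbb E\,\omega_j(a_i)\leq(60m^2)^{-2}$ for $i\neq j$. Hence $\mathbb EQ\leq1/60$. The inner sum in $B$ vanishes if $x=y$, and it has second moment $m$ otherwise. Hence $\mathbb EB\leq K\sqrt m\leq m/s$. By Markov's inequality, we can fix the signs so that $Q\leq1/20$ and $B\leq3m/s$.

Let $z_1=1$, $z_{j+1}=(1-a_j)^{1/2}z_j$, and
\[
c_j=z_j^*a_jz_j=z_j^*z_j-z_{j+1}^*z_{j+1}.
\]
Then $c_j\geq0$ and $\sum_jc_j\leq1$. Write $\|z\|_j=\omega_j(z^*z)^{1/2}$. By telescoping, $1-z_j$ is a sum over $i<j$ of the terms $1-(1-a_i)^{1/2}$, each multiplied on the left by a contraction. Since $(1-(1-a_i)^{1/2})^2\leq a_i$, we get $\|1-z_j\|_j\leq Q$. Therefore
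\[
\omega_j(c_j)\geq\omega_j(a_j)-2Q\geq4/5\quad\text{and}\quad\sum_{i\neq j}\omega_j(c_i)\leq1/5.
\]
So the contraction $b_s=\sum_j(-1)^jc_j$ satisfies $(-1)^j\omega_j(b_s)\geq3/5$ for every $j$.

Let $b=\bigoplus_sb_s\in\cB(H)$, and let $c\in\cB(H)$ have propagation at most $s$. With the data chosen at stage $s$,
\[
\sum_{j=1}^m(-1)^j\langle M(b)\eta_j,\eta_j\rangle\geq\frac{3m}5,\qquad\Big|\sum_{j=1}^m(-1)^j\langle c\eta_j,\eta_j\rangle\Big|\leq\|c\|B\leq\frac{3m\|c\|}s.
\]
Thus $\|M(b)-c\|\geq3/5-3\|c\|/s$. Keeping $c$ fixed and letting $s\to\infty$, we see that $M(b)$ is at distance at least $3/5$ from $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmPropA}]
Suppose that $X$ has property A, and take vectors $\xi_x^j$ as above. Passing to absolute values, we may assume that their coordinates are real. Fix $o\in X$ and let $f_x=\bigoplus_j(\xi_x^j-\xi_o^j)$. Then $F=(f,0)$ is coarse, and
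\[
\psi_F(x,y)=\sum_j\big(1-\langle\xi_y^j,\xi_x^j\rangle\big).
\]
Let $M_j$ be Schur multiplication by $\langle\xi_y^j,\xi_x^j\rangle$. Its range consists of operators of finite propagation. For each $n$,
\[
S_{F,t}=e^{-nt}\exp\big(t(M_1+\dots+M_n)\big)\circ S_t',
\]
where $S_t'$ is the unital c.p.\ Schur multiplier given by the terms with $j>n$. Expanding the exponential shows that, for any $b\in\cB(H)$, the distance from $S_{F,t}(b)$ to $A$ is at most $e^{-nt}\|b\|$. So $S_{F,t}(\cB(H))\subseteq A$ for $t>0$, and every continuity point of $S_F$ lies in $A$. The reverse inclusion holds by Proposition \ref{PropDiagonal}.

Conversely, let $(P_t)_t$ be as in the statement. Its set of continuity points is invariant, so it restricts to a dynamical semigroup on $A$. Let $F$ be a symbol of this restriction. The norm of a normal map is computed on the compacts, so Theorem \ref{ThmMain} gives $\|P_t-S_{F,t}\|\to0$ as maps on $\cB(H)$. Hence $A$ is also the set of continuity points of $S_F$ in $\cB(H)$.

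For $r>0$, the weak integral $M_r=\frac1r\int_0^rS_{F,t}\,dt$ is a unital c.p.\ Schur multiplier, and $\|S_{F,t}M_r-M_r\|\leq2t/r$. So $M_r$ maps $\cB(H)$ into $A$. On the other hand, $M_r(a)\to a$ as $r\to0$ for each $a\in A$. By Lemma \ref{LemmaGhost}, $X$ has property A.
\end{proof}

\end{document}
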